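# An elementary description of opetopes over every polynomial monad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uemura described opetopic sets as direct categories satisfying eight axioms, and proved that they come from the iterated Baez–Dolan construction on the identity monad. We extend this theorem to every polynomial monad on spaces, with no finiteness or truncation hypothesis. Five axioms suffice. We also prove a converse: polynomial monads are equivalent to the models of these axioms in which every pasting diagram has a unique composite. In particular, ∞-operads admit such a description.

## 1 Introduction

Opetopes are the cell shapes in the approach to higher categories of Baez and Dolan (1998). They are obtained by iterating a slice construction $P\mapsto P^+$ on operads. Any operad $P$ can serve as the starting point, and it gives rise to $P$-opetopes and $P$-opetopic sets. The familiar opetopes belong to the trivial operad. Kock, Joyal, Batanin and Mascari (2010) recast the construction for polynomial monads on sets, and Kock (2021) for polynomial monads on groupoids.

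Most direct descriptions concern the trivial operad. This is so for the chain complexes of Steiner (2012), the posets of Leclerc (2024), and the presentations of the category of opetopes by Cheng (2003) and Ho Thanh (2018). Uemura (2025) defines an opetopic set as a direct category with source and target arrows satisfying eight axioms. He proves that these form a presheaf category whose shapes are the opetopes of the identity monad. Three of his assumptions are specific to that monad: a cell has finitely many sources, a $1$-cell has exactly one source, and cells have no symmetries.

In this paper we remove all three. The resulting *opetopic spaces* are defined in Section 2 by five axioms, one of which is a new chain condition. After preliminaries in Section 3, we prove the following for polynomial monads on spaces, whose arities may be arbitrary spaces.

1. For every polynomial monad $P$, the $P$-opetopes form an opetopic space $\mathbb O_P$. The opetopic spaces over $\mathbb O_P$ are exactly the $P$-opetopic spaces of Baez and Dolan (Theorem 4.5).
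2. The axioms have no other models. Once a class of arities is fixed, the opetopes of the terminal monad form the terminal opetopic space (Theorem 5.4).
3. The functor $P\mapsto\mathbb O_P$ is fully faithful. Its image consists of the opetopic spaces in which every pasting diagram has a unique composite (Theorem 6.6).

Section 7 specializes to ordinary categories. It gives an elementary definition of $P$-opetopic sets for every polynomial monad on sets, and recovers Uemura's theorem when $P$ is the identity.

For algebras in sets, a description by unique fillers goes back to Baez and Dolan; see also the nerve theorem of Ho Thanh and Leena Subramaniam (2022). Allioux, Finster and Sozeau (2021) use the same condition to *define* homotopy coherent algebras in type theory, and justify their definition for ∞-groupoids. Corollary 6.7 proves that it gives the correct notion in spaces for every polynomial monad. We borrow from Uemura four of the axioms and the method of classifying boundaries by their source horns. The degreewise construction of a presheaf category follows the gluing argument of Carboni and Johnstone (1995).

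**Foundations.** Unlike Uemura, we work classically. *Category* means ∞-category, $\mathcal S$ is the category of spaces, and *unique* means that the space of choices is contractible. We identify a presheaf with its category of elements, which is a right fibration. We write $y$ for the Yoneda embedding.

We use two facts about monads (Lurie 2017, §4.7.3; Haugseng 2021). First, a conservative right adjoint $G$ is monadic if colimits of $G$-split simplicial objects exist and are preserved by $G$. Second, monads on $\mathcal C$ are anti-equivalent to monadic functors into $\mathcal C$. More generally, functors $\mathcal D\to\mathrm{Alg}(M)$ over $\mathcal C$ correspond to monad maps $M\to GF$ whenever $G:\mathcal D\to\mathcal C$ has a left adjoint $F$.

## 2 Definition of opetopic spaces

We give the definition first and then compare it with Uemura's.

**Definition 2.1.** A *direct category* is a small category $A$ with a conservative functor $\deg:A\to\omega$. We write $A_n$ for the space of objects of degree $n$, and $A_{<n}$ for the full subcategory of objects of smaller degree. An arrow is *$k$-step* if it raises the degree by $k$.

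A *preopetopic space* is a direct category whose space of $1$-step arrows is partitioned into *source* and *target* arrows. A factorization into two $1$-step arrows is *homogeneous* if they are of the same kind, and *heterogeneous* otherwise. For $2$-step arrows $f,f'$ into $x$, write $f\prec f'$ if $f\simeq gs$ and $f'\simeq gt$ for some source arrows $g,s$ and target arrow $t$.

**Definition 2.2.** An *opetopic space* is a preopetopic space satisfying the following axioms at every object $x$.

- **A1.** If $\deg x\ge1$, there is a unique target arrow $tx\to x$.
- **A2.** Every $2$-step arrow into $x$ has a unique homogeneous factorization and a unique heterogeneous factorization.
- **A3.** There is no infinite chain $f_0\prec f_1\prec\cdots$ or $f_0\succ f_1\succ\cdots$ of $2$-step arrows into $x$.
- **A4.** If $\deg z\le\deg x-3$, then $\mathrm{Map}(z,tx)\to\mathrm{Map}(z,x)$ is a monomorphism.
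- **A5.** Every non-invertible arrow into $x$ is a composite of $1$-step arrows.

A *morphism* is a right fibration preserving degrees, source arrows and target arrows. We obtain a category $\mathrm{OSp}$.

Axioms A1, A2, A4 and A5 are Uemura's O2, O4–O5, O7 and O8. Axiom A3 replaces his finiteness axiom O1 and his connectivity axiom O6. His axiom O3, that a $1$-cell has one source, is dropped. The requirement that morphisms be right fibrations needs checking only in degree $1$ (Proposition 5.5).

**Lemma 2.3.** *For an opetopic space $A$, we have $\mathrm{OSp}/A\simeq\mathrm{Psh}(A)$.*

*Proof.* The axioms at $x$ concern only the slice $A/x$. A right fibration induces equivalences on slices, so its domain, with the induced degrees and kinds of arrows, is an opetopic space. Every functor over $A$ between right fibrations is a right fibration. ∎

For $x\in A_n$, let $\partial x$ be the restriction of $yx$ to $A_{<n}$. We regard presheaves on $A_{<n}$ as presheaves on $A$ that are empty in degrees $\ge n$. A presheaf on $A_{<n}$ is *marked* if its elements of degree $n-1$ are partitioned into sources and targets. Thus $\partial x$ is marked.

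**Lemma 2.4.** *Let $C$ be a direct category in degrees $<n$.*

1. *An extension of $C$ by objects of degree $n$ amounts to a space $D$ and a functor $\partial:D\to\mathrm{Psh}(C)$.*
2. *A presheaf on the extension amounts to a presheaf $X$ on $C$ and a space $X_n$ over $\sum_{d\in D}\mathrm{Map}(\partial d,X)$.*
3. *Given two such extensions, an extension of a right fibration $p:C\to C'$ to a degree-preserving right fibration amounts to a map $q:D\to D'$ and an equivalence $p_!\partial\simeq\partial' q$.*

*Proof.* This is the description of categories over $[1]$ by profunctors. In (3), a functor extending $p$ is a map $q$ with a transformation $p_!\partial\to\partial'q$. It induces equivalences on the slices over $D$ exactly when this transformation is invertible. ∎

## 3 Polynomial monads

We collect the properties of the Baez–Dolan construction that we need. We include proofs because the arities are unrestricted.

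A *polynomial* $Q$ is a diagram of spaces
$$\operatorname{col}Q\leftarrow\operatorname{in}Q\to\operatorname{op}Q\to\operatorname{col}Q$$
of colours, inputs and operations. The fibre $\operatorname{in}(b)$ is the *arity* of an operation $b$. Morphisms of polynomials are required to be equivalences on arities. Polynomials with colours $I$ form a monoidal category $\mathrm{Poly}(I)$ of endofunctors of $\mathcal S/I$ and cartesian transformations (Gepner, Haugseng and Kock 2022, §2). Its monoids, the *polynomial monads*, form a category $\mathrm{Mnd}(I)$.

For $M\in\mathrm{Mnd}(I)$ and $f:J\to I$, put $M[J]=f^*Mf_!$. Its operations are those of $M$, with input and output colours lifted to $J$. A morphism $K\to M$ over $f$ is a morphism $K\to M[J]$ in $\mathrm{Mnd}(J)$. Equivalently, it is a functor $\mathrm{Alg}(M)\to\mathrm{Alg}(K)$ over $f^*$ whose associated monad map is cartesian. This defines a cartesian fibration $\operatorname{col}:\mathrm{Mnd}\to\mathcal S$. Pullbacks and limits of towers in $\mathrm{Mnd}$ are computed on the underlying diagrams.

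### 3.1 Trees and free monads

The following extends the definition of Kock (2011).

**Definition 3.1.** Call the colours of a polynomial $T$ *edges* and its operations *nodes*. Write $e\prec e'$ if $e$ is an input of a node with output $e'$. We call $T$ a *tree* if:

- the map from inputs to edges is a monomorphism with contractible complement, the *root*;
- the map from nodes to edges is a monomorphism, whose complement consists of the *leaves*;
- $\prec$ has no infinite chain in either direction.

We write $\operatorname{Tr}Q$ for the space of trees with a morphism to $Q$.

Every edge has a finite distance from the root. It also has an ordinal *rank*, the least ordinal exceeding the ranks of its $\prec$-predecessors. The rank of a tree is that of its root.

**Lemma 3.2.** *The functor $\mathrm{Mnd}(I)\to\mathrm{Poly}(I)$ is monadic. The free monad $Q^*$ has $\operatorname{Tr}Q$ as its operations, with the leaves as inputs and the root as output.*

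*Proof.* Sorting edges by distance from the root shows that a tree is either a single edge, or a root node with a family of trees of smaller rank indexed by its inputs. For $X\in\mathcal S/I$, let $W_\alpha$ be the space of $Q$-trees of rank $<\alpha$ with leaves labelled in $X$. Then $W_{\alpha+1}\simeq X+Q(W_\alpha)$, and we take unions at limit ordinals. The sequence stabilizes at a regular cardinal bounding the arities. Its value $Q^*X$ is therefore the free algebra on $X$ for the endofunctor $Q$.

Algebras for the endofunctor $Q$ are monadic over $\mathcal S/I$. The unit and multiplication of the resulting monad $Q^*$ are the inclusion of one-edge trees and grafting, and both are cartesian. Monad maps $Q^*\to M$ correspond to functors from $M$-algebras to $Q$-algebras over $\mathcal S/I$, and hence to transformations $Q\to M$. By induction on rank, cartesian maps correspond to cartesian maps. This gives the left adjoint.

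The forgetful functor is conservative. The powers of a split simplicial object under composition are again split, so split colimits lift to monoids. ∎

In particular, every $M$-tree has a *composite* in $\operatorname{op}M$, given by the counit $M^*\to M$.

**Definition 3.3.** A morphism $K\to L$ of polynomial monads *lifts factorizations* if the unit $\operatorname{col}K\to\operatorname{op}K$ and the multiplication $\operatorname{op}(K\circ K)\to\operatorname{op}K$ are pullbacks of those of $L$.

**Lemma 3.4.** *If $K\to L$ lifts factorizations, then $\operatorname{Tr}K\simeq\operatorname{Tr}L\times_{\operatorname{op}L}\operatorname{op}K$. For every morphism $Q\to R$ of polynomials, $Q^*\to R^*$ lifts factorizations.*

*Proof.* We show by induction on rank that lifts of an $L$-tree correspond to lifts of its composite. For a single edge, this is the condition on units. Otherwise, a lift of the tree is a lift of its root node together with compatible lifts of the trees above that node. By induction we may replace those trees by their composites. The condition on multiplications then applies.

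For the second claim, a lift of a one-edge tree is a lift of its colour. A lift of a grafted tree is a compatible family of lifts of its pieces. ∎

### 3.2 The Baez–Dolan construction

**Construction 3.5.** For $M\in\mathrm{Mnd}(I)$, let $M^+$ be the monad of the monadic functor
$$\mathrm{Mnd}(I)/M\to\mathrm{Poly}(I)/M\simeq\mathcal S/\operatorname{op}M .$$
It sends $Q$ to $Q^*$. Its functor is polynomial: an operation is an $M$-tree, the inputs are its nodes, and the output is its composite. Pullback along $K\to M$ commutes with the forgetful functors, and so defines a map $K^+\to M^+$. On operations this is $\operatorname{Tr}K\to\operatorname{Tr}M$. We write $M^{(n)}$ for the $n$-th iterate of the construction.

**Lemma 3.6.** *The construction $(-)^+$ is an endofunctor of $\mathrm{Mnd}$. It preserves pullbacks and limits of towers, and every $K^+\to M^+$ lifts factorizations.*

*Proof.* For a morphism $Q\to R$, the maps $\operatorname{op}Q\to\operatorname{Tr}Q$ and $\operatorname{Tr}(Q^*)\to\operatorname{Tr}Q$ are pullbacks of the corresponding maps for $R$. This is clear for the first map and follows from Lemma 3.4 for the second. Taking $Q\to R$ over $M$ shows that $M^+$ is a cartesian monad. Taking $K\to M$ shows that $K^+\to M^+$ lifts factorizations. The claim about limits holds because $\operatorname{Tr}Q$ is the sum of the spaces $\mathrm{Map}(T,Q)$ over the space of trees $T$. ∎

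For an algebra $C$ of a polynomial monad $L$, let $\operatorname{El}C$ be the monad of $\mathrm{Alg}(L)/C\to\mathcal S/C$. It has colours $C$ and operations $L(C)$, and it maps to $L$. If $L=M^+$ and $C$ is a monad $P$ over $M$, then $\operatorname{El}C=P^+$ by construction.

**Lemma 3.7.** *The functor $\operatorname{El}:\mathrm{Alg}(L)\to\mathrm{Mnd}/L$ is fully faithful. Its image consists of those $K$ for which $\operatorname{op}K\to L(\operatorname{col}K)$ is an equivalence.*

*Proof.* Pass to left adjoints. A morphism $K\to L$ over $f$ then gives a functor $\varphi:\mathrm{Alg}(K)\to\mathrm{Alg}(L)$ that extends $f_!$ along the free algebra functors.

A morphism $\operatorname{El}C\to\operatorname{El}D$ over $L$ thus consists of three data:

- a map $g:C\to D$ of spaces over $\operatorname{col}L$;
- a functor $\mathrm{Alg}(L)/C\to\mathrm{Alg}(L)/D$ over $\mathrm{Alg}(L)$;
- a homotopy between the two resulting functors $\mathcal S/C\to\mathrm{Alg}(L)/D$ over $\mathrm{Alg}(L)$.

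Evaluate at terminal objects. The second datum becomes an algebra map $h:C\to D$, and the third identifies $g$ with the underlying map of $h$. This proves full faithfulness.

Suppose that $\operatorname{op}K\simeq L(\operatorname{col}K)$. The cartesian transformation $f_!K\to Lf_!$ is then invertible. So $\varphi$ commutes with the forgetful functors on free algebras. It does so on all algebras, because it sends a bar resolution to a simplicial object that is split after forgetting. Hence $\varphi$ lifts to $\mathrm{Alg}(K)\to\mathrm{Alg}(L)/\varphi(1)$, and this lift commutes with both the free and the forgetful functors. Therefore $K\simeq\operatorname{El}\varphi(1)$. ∎

## 4 The category of $P$-opetopes

We show that the Baez–Dolan definition produces presheaves on an opetopic space (Theorem 4.5). Fix a polynomial monad $P$.

**Construction 4.1.** We define categories $\mathrm{BD}_n(P)$ and functors $\bar P_n:\mathrm{BD}_n(P)\to\mathrm{Mnd}$. Start with the terminal category and $\bar P_0=P$. An object of $\mathrm{BD}_{n+1}(P)$ is an object $X\in\mathrm{BD}_n(P)$ together with a space $X_n$ over the space of *frames* $\mathrm{Fr}_nX=\operatorname{col}\bar P_nX$. Put
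$$P_nX=(\bar P_nX)[X_n],\qquad \bar P_{n+1}X=(P_nX)^+ .$$
The limit $\mathrm{BD}(P)$ is the category of *$P$-opetopic spaces* in the sense of Baez and Dolan. Its terminal object $1$ has $P_n1=P^{(n)}$. The colours of $P^{(n)}$ are the *$P$-opetopes* of degree $n$.

Let $\mathrm{Pol}_nX$ be the polynomial with colours $X_n$ and operations $X_{n+1}$, obtained by pulling back along $X_{n+1}\to\mathrm{Fr}_{n+1}X=\operatorname{op}P_nX$. Unwinding the definitions gives
$$\mathrm{Fr}_1X=P(X_0)\times_{\operatorname{col}P}X_0,\qquad \mathrm{Fr}_{n+2}X=\operatorname{Tr}(\mathrm{Pol}_nX)\times_{\mathrm{Fr}_{n+1}X}X_{n+1}. \tag{1}$$

A preopetopic space $A$ satisfying A1 also has polynomials $\mathrm{Pol}_nA$. The colours are $A_n$, the operations are $A_{n+1}$, the inputs are the source arrows, and the outputs are the targets. Polynomials over $\mathrm{Pol}_nA$ are the same as presheaves on the part of $A$ in degrees $n$ and $n+1$. Therefore $\mathrm{Pol}_n$, as a functor on presheaves, has a fully faithful left adjoint $|{-}|$, given by left Kan extension.

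**Proposition 4.2.** *There is a preopetopic space $\mathbb O_P$ satisfying A1, whose objects are the $P$-opetopes, with compatible equivalences $\mathrm{BD}_m(P)\simeq\mathrm{Psh}((\mathbb O_P)_{<m})$. These identify the two meanings of $X_n$ and of $\mathrm{Pol}_nX$. If an opetope $d$ of degree $n+2$ is the $P^{(n)}$-tree $T$ with composite $c$, then*
$$\partial d\simeq|T|\sqcup_{\partial c}yc \tag{2}$$
*for a map $\gamma:\partial c\to|T|$.*

*Proof.* We proceed by induction on $m$. By Lemma 2.4, it suffices to corepresent, for each $d$, the fibre of $\mathrm{Fr}_mX\to\mathrm{Fr}_m1$ over $d$ by a presheaf $\partial d$.

For $m=0$ take the empty presheaf. For $m=1$ take $\operatorname{in}(d)+1$ over $\operatorname{col}P$. For $m=n+2$, the relevant fibres of the three terms in (1) are corepresented by $|T|$, $\partial c$ and $yc$. This gives (2), where $\gamma$ corresponds by the Yoneda lemma to the composition of trees.

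For $m\ge1$, the part of $\partial d$ in degree $m-1$ is $\operatorname{in}(d)+1$. We mark the first summand as sources and the second as the target. Evaluating a frame at these elements gives its inputs and output as an operation of $P_{m-1}X$. So the two meanings of $\mathrm{Pol}_{m-1}X$ agree. ∎

Let $\Lambda$ be a presheaf such that $\mathrm{Pol}_n\Lambda$ is a tree, and let $Z$ be a marked presheaf in degrees $\le n$. We call a map $Z\to\Lambda$ *normal* if:

- it is an equivalence in degrees $<n$;
- in degree $n$, it identifies the source part with the leaves and the target part with the root.

**Lemma 4.3.** *The map $\gamma$ is normal.*

*Proof.* Composition is a morphism of polynomials $(\mathrm{Pol}_nX)^*\to P_nX$ with colours $X_n$. Applying this to the tautological tree in $X=|T|$ gives the condition in degree $n$.

Let $n\ge1$, let $Y$ be a presheaf in degrees $<n$, and let $X$ be its right Kan extension. Then $X_n=\mathrm{Fr}_nX$ and $X_{n+1}=\mathrm{Fr}_{n+1}X$, so
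$$\mathrm{Pol}_nX=P_nX=(P_{n-1}Y)^+ .$$
By Lemma 3.6, the morphism $P_nX\to P^{(n)}$ lifts factorizations. By Lemma 3.4, lifts of $T$ along it are the same as lifts of $c$. That is, $\gamma$ induces an equivalence
$$\mathrm{Map}(|T|_{<n},Y)\simeq\mathrm{Map}((\partial c)_{<n},Y).$$
Since $Y$ is arbitrary, $\gamma$ is an equivalence in degrees $<n$. ∎

**Proposition 4.4.** *$\mathbb O_P$ is an opetopic space, and its maps in A4 are equivalences.*

*Proof.* Only objects $d$ of degree $n+2$ need attention. The map $\partial c\to yc$ is an equivalence in degrees $\le n$. So by (2), the $2$-step arrows into $d$ are the edges of $T$.

By Lemma 4.3, the homogeneous pairs are the inputs of nodes together with the root. The heterogeneous pairs are the nodes together with the leaves. Each of these two spaces maps to the edges by an equivalence, which is A2. The two meanings of $\prec$ agree, which gives A3.

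By (2) and Lemma 4.3, the map $yc\to\partial d$ is an equivalence in degrees $<n$. This gives the strong form of A4, and A5 follows by induction on the degree. ∎

**Theorem 4.5.** *For every polynomial monad $P$,*
$$\mathrm{OSp}/\mathbb O_P\;\simeq\;\mathrm{Psh}(\mathbb O_P)\;\simeq\;\mathrm{BD}(P).$$

*Proof.* By Propositions 4.2 and 4.4 and Lemma 2.3. ∎

We next make $\mathbb O_P$ functorial in $P$.

**Construction 4.6.** A morphism $P\to M$ has a *nerve* $N=N_MP\in\mathrm{BD}(M)$ with $N_n=\operatorname{col}P^{(n)}$. It is defined inductively. A morphism $P^{(n)}\to\bar M_nN$ makes $N_n$ a space over the frames and factors through $M_nN$. Applying $(-)^+$ gives $P^{(n+1)}\to\bar M_{n+1}N$.

We have $\mathrm{Pol}_nN=P^{(n)}$, so $N_M$ is conservative. By Lemma 3.6, it preserves pullbacks and limits of towers. It sends $M[J]$ to $\operatorname{cosk}J$, where $\operatorname{cosk}$ is right adjoint to $X\mapsto X_0$. For a map $J\to X_0$, put $X[J]=X\times_{\operatorname{cosk}X_0}\operatorname{cosk}J$. Then
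$$N_M(P[J])\simeq(N_MP)[J]. \tag{3}$$

**Lemma 4.7.** *As an opetopic space, $N_MP$ is $\mathbb O_P$.*

*Proof.* By induction on $n$, we identify $\mathrm{BD}_n(M)/N$ with $\mathrm{BD}_n(P)$ in such a way that
$$\bar P_nX\simeq\bar M_nX\times_{\bar M_nN}P^{(n)} .$$
Taking colours shows that a space over the $P$-frames of $X$ is the same as an extension of $X\to N$ to degree $n$. The formula persists for $n+1$, since change of colours and $(-)^+$ preserve pullbacks.

The fibre of the $P$-frames over $x\in N_n$ is then $\mathrm{Map}_N(\partial x,X)$. Hence $N$ and $\mathbb O_P$ are built by attaching the same objects along the same marked presheaves. ∎

## 5 Boundaries and the terminal opetopic space

We show that every opetopic space arises from the construction of Section 4 (Theorem 5.4).

**Definition 5.1.** An *arity class* $\mathcal K$ is an essentially small class of spaces that contains the point and is closed under dependent sums. Let $\mathrm{Poly}_{\mathcal K}$ and $\mathrm{Mnd}_{\mathcal K}$ consist of the polynomials and monads with arities in $\mathcal K$. Let $\mathrm{OSp}_{\mathcal K}$ consist of the opetopic spaces $A$ with $\mathrm{Pol}_0A\in\mathrm{Poly}_{\mathcal K}$.

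Examples are the point alone, the finite sets, and the $\kappa$-small spaces for an uncountable regular $\kappa$. Every opetopic space and every polynomial monad has its arities in some arity class.

Fix $\mathcal K$. The polynomial $U(X)=\sum_{E\in\mathcal K}X^E$ is terminal in $\mathrm{Poly}_{\mathcal K}$. It therefore has a unique monad structure, with which it is terminal in $\mathrm{Mnd}_{\mathcal K}$. Put $\mathbb O=\mathbb O_U$.

An *$m$-boundary* is a marked presheaf on $\mathbb O_{<m}$ that becomes an object of $\mathrm{OSp}_{\mathcal K}$ when a terminal object of degree $m$ is adjoined. Let $\mathrm{Bd}_m$ be the space of $m$-boundaries.

An object $x$ of degree $n+2$ in an opetopic space $A$ has a *source tree*, which maps to $\mathrm{Pol}_nA$. Its edges are the $2$-step arrows into $x$, and its nodes are the source arrows into $x$. The inputs of a node $z\to x$ are the source arrows into $z$. This is a tree by A1–A3. By A2, its leaves are the sources of $tx$ and its root is the target of $tx$.

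**Lemma 5.2.** *Let $c,c'\in\mathbb O_{n+1}$. A map $\partial c\to\partial c'$ of marked presheaves that is an equivalence in degree $n$ is an equivalence.*

*Proof.* By A2, an element of degree $n-1$ is the same as an element of degree $n$ together with a $1$-step arrow into it of the same kind. By Proposition 4.4, an element of degree $\le n-2$ is the same as an arrow from that degree into the target element. A map of presheaves induces equivalences on slices, so it preserves both descriptions. ∎

**Proposition 5.3.** *The map $\partial:\mathbb O_m\to\mathrm{Bd}_m$ is an equivalence.*

*Proof.* For $m=0$ both sides are contractible. For $m=1$ both are the space of members of $\mathcal K$. We treat $m=n+2$, assuming the claim for $n+1$.

Let $B$ be a boundary, and let $\Lambda\subset B$ be the complement of its target element. Then $B$ amounts to $\Lambda$, an opetope $c'\in\mathbb O_{n+1}$, and an attaching map $\beta:\partial c'\to\Lambda$. The polynomial $T=\mathrm{Pol}_n\Lambda$ is the source tree of the adjoined object. Let $c$ be its composite, and consider
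$$\partial c\xrightarrow{\ \gamma\ }|T|\xrightarrow{\ \varepsilon\ }\Lambda ,$$
where $\varepsilon$ is the counit. The counit is an equivalence in degrees $n$ and $n+1$.

*The map $\beta$ is normal.* The condition in degree $n$ is A2, and $\beta$ is a monomorphism in lower degrees by A4. By A5, every element of $\Lambda$ of degree $<n$ is a face of an element of degree $n$. So $\varepsilon$ is surjective, and $\varepsilon\gamma$ is surjective in degrees $<n$. By A5 for $c$, every element of $\partial c$ of degree $<n$ is a face of an element of degree $n$. The map $\varepsilon\gamma$ sends the latter to a leaf or to the root, and these lie in the image of $\beta$. Thus $\beta$ is also surjective in degrees $<n$.

*The map $\varepsilon$ is an equivalence.* We use the following observation.

(∗) A presheaf on $\Lambda_{\le n}$ is terminal in degrees $<n$ exactly when it is right Kan extended from degree $n$.

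The observation applies to $\beta$. Hence the evident identification in degree $n$ extends to a map $\partial c\to\partial c'$ over $\Lambda$. This map is an equivalence by Lemma 5.2. So $\varepsilon\gamma$ is normal, and $\varepsilon$ is an equivalence by Lemma 4.3.

We have shown that $\mathrm{Bd}_{n+2}$ is a subspace of the space of triples $(T,c',\beta)$ with $\beta:\partial c'\to|T|$ normal. Fix $T$. By (∗), there is a unique marked presheaf with a normal map to $|T|$, namely $\partial c$. So the space of pairs $(c',\beta)$ is the fibre of $\mathbb O_{n+1}\to\mathrm{Bd}_{n+1}$ over $\partial c$. This fibre is contractible by induction.

Therefore $B\mapsto T$ is a monomorphism $\mathrm{Bd}_{n+2}\to\operatorname{Tr}U^{(n)}=\mathbb O_{n+2}$. By (2), $\partial$ is a section of it. ∎

**Theorem 5.4.** *$\mathbb O$ is the terminal object of $\mathrm{OSp}_{\mathcal K}$. Consequently*
$$\mathrm{OSp}_{\mathcal K}\simeq\mathrm{Psh}(\mathbb O)\simeq\mathrm{BD}(U).$$

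*Proof.* Let $A\in\mathrm{OSp}_{\mathcal K}$, and suppose given a morphism $p:A_{<m}\to\mathbb O_{<m}$. For $x\in A_m$, the presheaf $p_!\partial x$ is an $m$-boundary, since adjoining a terminal object to it gives $A/x$. By Lemma 2.4, extensions of $p$ to degree $m$ are lifts of $A_m\to\mathrm{Bd}_m$ along $\partial$. There is a unique such lift by Proposition 5.3. Pass to the limit over $m$ and apply Theorem 4.5. ∎

In particular, the maps in A4 are equivalences in every opetopic space.

**Proposition 5.5.** *Let $F$ be a functor between opetopic spaces that preserves degrees, source arrows and target arrows. If $F$ induces an equivalence on the source arrows into each object of degree $1$, then $F$ is a morphism.*

*Proof.* We show by induction on $\deg x$ that $F$ induces an equivalence on the $k$-step arrows into $x$ for all $k$. Let $\deg x\ge2$. By induction, $F$ gives a morphism of source trees. This morphism preserves the root and the leaves. Induction on the distance from the root shows that it is an equivalence, which settles $k\le2$. For $k\ge3$, the $k$-step arrows into $x$ are the $(k-1)$-step arrows into $tx$. ∎

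## 6 Opetopic spaces with unique composites

We determine which opetopic spaces are of the form $\mathbb O_P$ (Theorem 6.6).

**Definition 6.1.** An opetopic space $A$ has *unique composites* if, for every $n\ge0$, the map $A_{n+2}\to\operatorname{Tr}(\mathrm{Pol}_nA)$ taking source trees is an equivalence.

Every $\mathbb O_P$ has unique composites by construction. For $d\in\mathbb O_P$ of positive degree, the *source horn* $\Lambda d\subset yd$ is obtained by removing $d$ and its target element. In the situation of (2), it is $|T|$. A presheaf $X$ on $\mathbb O_P$ has unique composites exactly when
$$X(d)\to\mathrm{Map}(\Lambda d,X) \tag{4}$$
is an equivalence whenever $\deg d\ge2$. We call $X$ *algebraic* if (4) is an equivalence in degree $1$ as well. By Lemma 3.7, a nerve $N_LK$ is algebraic exactly when $K$ lies in the image of $\operatorname{El}$.

**Lemma 6.2.** *Let $m\ge1$. The maps (4) are equivalences in all degrees $\ge m$ if and only if they are equivalences in degree $m$ and $X(d)\to X(td)$ is an equivalence whenever $\deg d>m$.*

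*Proof.* Let $d$, $T$ and $c$ be as in (2). By Lemma 4.3, $\gamma$ identifies $\Lambda c$ with the subpresheaf of $|T|$ consisting of the leaves and all elements of degree $<n$. Adjoin the nodes and their outputs in order of the rank of the output. Each step is a pushout of a colimit of source horn inclusions of degree $n+1$.

So if (4) is an equivalence in degree $n+1$, then
$$\mathrm{Map}(\Lambda d,X)\simeq\mathrm{Map}(\Lambda c,X)\simeq X(c).$$
Both implications follow by induction on the degree. ∎

### 6.1 The truncated case

Call $P\in\mathrm{Mnd}/M$ *good* if $\mathrm{Map}_{/M}(P',P)\to\mathrm{Map}(N_MP',N_MP)$ is an equivalence for all $P'$. Call $X\in\mathrm{BD}(M)$ *good* if it is the nerve of a good monad. Since $N_M$ is conservative, any monad with a good nerve is good. A tower of good objects lifts to $\mathrm{Mnd}/M$, so its limit is good.

By Construction 4.1, an object $X\in\mathrm{BD}(M)$ with a given $X_0$ is the same as an object $X'\in\mathrm{BD}(L)$, where $L=M[X_0]^+$ and $X'_n=X_{n+1}$. The object $X$ has unique composites exactly when $X'$ is algebraic. If $P$ has colours $X_0$, then $(N_MP)'=N_L(P^+)$.

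**Lemma 6.3.** *Suppose that $X\in\mathrm{BD}(M)$ has unique composites and that $X_1\to\mathrm{Fr}_1X$ is $k$-truncated. Then $X$ is good.*

*Proof.* We use induction on $k\ge-2$, for all $M$ at once. By (1) and unique composites:

(∗∗) The map $X_{n+2}\to\mathrm{Fr}_{n+2}X$ is a section of a pullback of $X_{n+1}\to\mathrm{Fr}_{n+1}X$.

If $k=-2$, all these maps are equivalences. Then $X=\operatorname{cosk}X_0=N_M(M[X_0])$. Both mapping spaces in the definition of goodness are $\mathrm{Map}_{/\operatorname{col}M}(\operatorname{col}P',X_0)$, so $X$ is good.

Let $k\ge-1$. A section of a $k$-truncated map is $(k-1)$-truncated. So $X'$ is good by (∗∗) and induction. Since $X'$ is algebraic, Lemma 3.7 gives $X'\simeq N_L(P^+)$ for some $P\in\mathrm{Alg}(L)=\mathrm{Mnd}(X_0)/M[X_0]$. Thus $X\simeq N_MP$.

If $P'$ has colours $X_0$, then Lemma 3.7 and the goodness of $X'$ identify the morphisms $P'\to P$ and $N_MP'\to X$ that lie over the identity of $X_0$. For morphisms over a general map $J=\operatorname{col}P'\to X_0$, apply this argument to $P[J]$. By (3), its nerve is $X[J]$, which satisfies the same hypotheses as $X$. ∎

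**Lemma 6.4.** *Let $Y\in\mathrm{BD}(L)$ be algebraic. Suppose that, for every operation of $L$, the inputs at whose colours $Y$ is not contractible form a set. Then $Y_0$ has an $L$-algebra structure for which evaluation in degree $0$ gives an equivalence $\mathrm{Map}(1,Y)\simeq\mathrm{Map}_{\mathrm{Alg}(L)}(1,Y_0)$.*

*Proof.* By Lemma 6.2, being algebraic means that $Y(b)\simeq\prod_{e\in\operatorname{in}(b)}Y(e)$ in degree $1$, and that $Y(d)\simeq Y(td)$ in higher degrees. By hypothesis the products are indexed by sets, once contractible factors are discarded. Truncation commutes with such products.

Hence the objectwise truncations $\tau_{\le k}Y$ are algebraic, and they are good by Lemma 6.3. Their limit $Y$ is therefore good. Now apply Lemma 3.7. ∎

### 6.2 The general case

Truncation does not commute with products indexed by arbitrary spaces. We get around this by working over trees, one rank at a time. Write $N=N_U$, and identify $\mathrm{Poly}_{\mathcal K}$ with $\mathrm{Psh}(\mathbb O_{\le1})$. By induction on rank, $Q^*$ has arities in $\mathcal K$ whenever $Q$ does.

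**Proposition 6.5.** *Let $Q\in\mathrm{Poly}_{\mathcal K}$, and let $X\in\mathrm{Psh}(\mathbb O)$ have unique composites. Then restriction $\mathrm{Map}(NQ^*,X)\to\mathrm{Map}(Q,\mathrm{Pol}_0X)$ is an equivalence.*

*Proof.* Suppose first that the colours of $Q$ have ordinal ranks $<\lambda$, such that the inputs of each operation have smaller rank than its output. We use induction on $\lambda$.

Let $Q_{<\alpha}$ be the restriction of $Q$ to the colours of rank $<\alpha$, and put $A=NQ^*$. By (3), $N(Q_{<\alpha}^*)$ is the subpresheaf of $A$ on the elements all of whose vertices have rank $<\alpha$. Here a vertex is a face of degree $0$. The largest rank of a vertex is attained at the iterated target. This is clear in degrees $\le2$, and in higher degrees an element has the same vertices as its target. If $\lambda$ is zero or a limit, the claim follows by taking unions.

Let $\lambda=\alpha+1$, and put $A'=N(Q_{<\alpha}^*)\cup A_0$. By induction,
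$$\mathrm{Map}(A',X)\simeq\mathrm{Map}(|Q|\cap A',X).$$
It suffices to compare the fibres over a given $s:A'\to X$. Define a presheaf $Y$ on $A$ as follows: for $Z\to A$, the space $\mathrm{Map}_A(Z,Y)$ is the space of maps $Z\to X$ extending $s$ on $Z\times_AA'$. The two fibres are $\mathrm{Map}_A(A,Y)$ and $\mathrm{Map}_A(|Q|,Y)$.

The presheaf $Y$ is contractible on $A'$. It also has unique composites. Indeed, let $d\in A$ have degree $\ge2$. If $d\in A'$, both sides of (4) are contractible. Otherwise neither $d$ nor $td$ lies in $A'$. Then $\Lambda d$ and $yd$ have the same pullback to $A'$, and the condition follows from that for $X$.

By Lemma 4.7, we may regard $Y$ as an object of $\mathrm{BD}(Q^*)$ with $Y_0=\operatorname{col}Q$. Thus $Y'$ is an algebraic object of $\mathrm{BD}(L)$, where $L=(Q^*)^+$. The colours of $L$ are the $Q$-trees, and $Y'$ is contractible at those whose root colour has rank $<\alpha$.

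An operation of $L$ is a $Q^*$-tree, and its inputs are the nodes of that tree. At each node, the rank of the colour strictly decreases from the output to the inputs, unless the node is labelled by a one-edge tree. In that case the node has exactly one input. So the nodes whose output colour has the maximal rank $\alpha$ form a chain starting at the root, and in particular they form a set.

Lemma 6.4 now gives $\mathrm{Map}_A(A,Y)\simeq\mathrm{Map}_{\mathrm{Alg}(L)}(1,Y_1)$. The terminal $L$-algebra is $Q^*$, which is free on $\operatorname{op}Q\to\operatorname{Tr}Q$. Therefore this space is
$$\mathrm{Map}_{/\operatorname{Tr}Q}(\operatorname{op}Q,Y_1)=\mathrm{Map}_A(|Q|,Y).$$
This completes the induction. In particular, the proposition holds when $Q$ is a tree.

For general $Q$, it suffices to show that $|Q|$ and $NQ^*$ are the colimits of $|T|$ and $NT^*$ over the category of trees $T\to Q$. We check this in each degree.

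A functor $F:\mathrm{Poly}_{\mathcal K}\to\mathcal S$ satisfies $F(Q)\simeq\operatorname{colim}_{T\to Q}F(T)$ if it is corepresented by a tree. The same then holds for colimits of such functors, which include $\operatorname{col}$, $\operatorname{op}$ and $\operatorname{Tr}$. This settles degrees $0$ and $1$.

By Lemmas 3.4 and 3.6, the morphism $Q^*\to U^*$ and all its iterates under $(-)^+$ lift factorizations. Hence, for $n\ge1$,
$$(NQ^*)_n\simeq(NU^*)_n\times_{\operatorname{Tr}U}\operatorname{Tr}Q .$$
Colimits of spaces are stable under pullback, so the remaining degrees follow. ∎

**Theorem 6.6.** *For every arity class $\mathcal K$, the functor $P\mapsto\mathbb O_P$ from $\mathrm{Mnd}_{\mathcal K}$ to $\mathrm{OSp}_{\mathcal K}$ is fully faithful. Its essential image consists of the opetopic spaces with unique composites.*

*Proof.* By Theorem 5.4 and Lemma 4.7, the functor is $N$. Let $\mathcal F\subset\mathrm{Psh}(\mathbb O)$ consist of the presheaves with unique composites. It is closed under limits and contains every $\operatorname{cosk}J$. So $X\mapsto X_0$ is a cartesian fibration $\mathcal F\to\mathcal S$, with cartesian arrows $X[J]\to X$. By (3), $N$ preserves cartesian arrows. It therefore suffices to treat the fibres over a space $I$.

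The functor $\mathrm{Pol}_0:\mathcal F(I)\to\mathrm{Poly}_{\mathcal K}(I)$ has the left adjoint $Q\mapsto NQ^*$ by Proposition 6.5. It is conservative, by Definition 6.1 and induction on the degree.

Let $X_\bullet$ be a simplicial object of $\mathcal F(I)$ such that $\mathrm{Pol}_0X_\bullet$ is split, and let $X$ be its colimit in presheaves. For $d$ of degree $2$ with source tree $T$, we have $\mathrm{Map}(\Lambda d,X)=\mathrm{Map}(T,\mathrm{Pol}_0X)$. Split colimits are absolute, so (4) is an equivalence for $X$ in degree $2$. The conditions $X(d)\simeq X(td)$ pass to colimits. Hence $X\in\mathcal F(I)$ by Lemma 6.2, and $\mathrm{Pol}_0$ is monadic.

By Lemma 3.2, $\mathrm{Mnd}_{\mathcal K}(I)$ is also monadic over $\mathrm{Poly}_{\mathcal K}(I)$. The functor $N$ commutes with the forgetful functors and with their left adjoints. It is therefore an equivalence. ∎

**Corollary 6.7.** *For every polynomial monad $P$, the category of $P$-algebras is equivalent to the category of algebraic $P$-opetopic spaces.*

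*Proof.* Slicing Theorem 6.6 identifies $\mathrm{Mnd}/P$ with the presheaves on $\mathbb O_P$ that have unique composites. The additional condition in degree $1$ is the one in Lemma 3.7. ∎

## 7 Comparison with existing definitions

When $\mathcal K$ is the class of finite sets, $\mathrm{Mnd}_{\mathcal K}$ is the category of analytic monads. Gepner, Haugseng and Kock (2022) prove that it is equivalent to the category of dendroidal Segal spaces. Theorem 6.6 thus describes ∞-operads with a specified space of colours by A1–A5, finiteness of the sources of $1$-cells, and unique composites.

For ordinary operads, a morphism to $\mathbb O_P$ involves only low degrees. Call $P$ *locally discrete* if the operations with a prescribed family of input colours and a prescribed output colour form a set. Coloured symmetric operads in sets are examples, whether or not the symmetric groups act freely. So are polynomial monads on sets.

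**Proposition 7.1.** *Let $P$ be locally discrete. A morphism $A\to\mathbb O_P$ is the same as a labelling $\mathrm{Pol}_0A\to P$ such that, for every $x$ of degree $2$, the label of $tx$ is the composite of the labelled source tree of $x$. Here the inputs are matched by A2.*

*Proof.* Choose an arity class containing the arities of $A$ and $P$, and put $X=NP$. The map $X_1\to\mathrm{Fr}_1X$ is $0$-truncated. By (∗∗), the map $X_n\to\mathrm{Fr}_nX$ is a monomorphism for $n=2$ and an equivalence for $n\ge3$. By Lemma 2.4, a map to $X$ is therefore a map in degrees $\le1$ subject to a condition in degree $2$. This condition is the stated one. ∎

An ordinary category is *gaunt* if its only isomorphisms are identities. In such a category, uniqueness in A1 and A2 has its usual meaning.

**Theorem 7.2.** *Let $P$ be a polynomial monad on sets, not necessarily finitary.*

1. *$\mathbb O_P$ is a gaunt ordinary category. It is presented by its $1$-step arrows and the relations equating the two factorizations in A2.*
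2. *The $P$-opetopic sets are equivalent to the gaunt ordinary categories satisfying A1–A5 and equipped with a labelling as in Proposition 7.1. Their morphisms are the functors preserving degrees, kinds of arrows and labels.*

*Proof.* By the description of trees in Lemma 3.2, every $P^{(n)}$ is a diagram of sets. By Proposition 4.4 and its proof, the $k$-step arrows into each opetope form a set. So $\mathbb O_P$ is gaunt and ordinary.

Consider (2) in presheaves of sets. The presheaf $|T|$ is glued from the representables on its nodes and edges. The presheaf $\partial c$ is covered by its elements of degree $n$. Thus $\partial d$ is obtained from the representables on its $1$-step arrows by identifying the two factorizations of each $2$-step arrow. The presentation follows by induction on the degree.

A presheaf on $\mathbb O_P$ is set-valued exactly when its category of elements is gaunt and ordinary. So the second claim follows from Theorem 4.5 and Propositions 5.5 and 7.1. ∎

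Now take $P$ to be the identity monad. A labelling then exists, uniquely, exactly when every $1$-cell has one source. Under this condition, A3 is equivalent to Uemura's O1 and O6, given the other axioms.

- Assume A3. By induction on the degree, source trees are finitely branching and well-founded, hence finite. Every edge is joined to the root by a $\prec$-chain. These are O1 and O6.
- Assume O1 and O6. There are finitely many $2$-step arrows into each object, and each is joined to the root by a $\prec$-chain. Successors are unique and the root has none, so there are no cycles. This gives A3.

Theorem 7.2 therefore contains Uemura's presheaf theorem, together with his comparisons with the opetopes of Kock, Joyal, Batanin and Mascari and with Ho Thanh's presentation.

**Example 7.3.** One cannot simply delete O1 from Uemura's list. Take one vertex, loops $f_0,f_1,\dots$ on it, and $2$-cells $g_i:f_{i+1}\Rightarrow f_i$. Add a $2$-cell $c$ with no source and with target $f_0$. Adjoin a terminal object of degree $3$ with sources $g_i$ and target $c$. The result satisfies O2–O8. It contains the chain $f_0\succ f_1\succ\cdots$, so it is not the category of elements of a presheaf on any $\mathbb O_P$.
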